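\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
\newcommand{\A}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
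\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\Dst}{^{\mathrm{D}}_{\mathrm{st}}}

\title[Darmon points and anticanonical orbifolds]{Brauer--Manin obstruction for Darmon points and anticanonical orbifold pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a smooth anticanonical curve on a blowup $X$ of $\PP^1\times\PP^1$ over a number field, for instance on a split del Pezzo surface of degree at most $7$. For every odd weight along $E$, we prove that the semi-integral Brauer--Manin obstruction is the only obstruction to the Hasse principle and to weak approximation for Darmon points on the log K3 surface $X\setminus E$. We deduce Darmon weak approximation for families of orbifolds of every dimension at least $2$. In particular, a smooth primitive integral form of multidegree $(2,\dots,2)$ in at least two pairs of variables takes $m$th power values at a Zariski dense set of primitive vectors whenever $m$ is coprime to $210$.
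\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Darmon point of weight $m$ is a rational point whose intersection multiplicity with a given divisor is divisible by $m$ at every prime. Such points describe the perfect power values of forms at primitive vectors. Mitankin, Nakahara and Streeter \cite{MNS} constructed a Brauer--Manin obstruction for Darmon points, and also for Campana points, whose non-zero multiplicities need only be at least $m$. In view of Colliot-Th\'el\`ene's conjecture for rational points, the main problem is to decide for which log Fano orbifolds this obstruction is the only one.

For Campana points there are now many positive answers \cite{NS,MNS,WEI1,WEI2}. Darmon points are more rigid, because class groups intervene. For example, $2x^2+xy+3y^2=z^3$ has no solution with $x,y$ coprime, since the form is not a cube in the class group of discriminant $-23$; see \cite{DG,BP,DKK} for this phenomenon. Density theorems for Darmon points have been obtained for curves \cite{SAN}, for split toric varieties \cite{MOE}, and for quadrics with a hyperplane section \cite[Thm.~1.5]{MNS}. In the last two cases the complement of the divisor is a homogeneous space. Beyond that setting, Mitankin and Uhlemann \cite{MU} have studied existence and obstructions for Markoff orbifolds.

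In this paper we solve the problem, for all odd weights, for a class of pairs in which the complement is a log K3 surface with a boundary of genus one.

\begin{definition}\label{def:pair}
Let $K$ be a number field. By an \emph{anticanonical pair} $(X,E)$ over $K$ we mean a smooth projective surface $X$ admitting a birational $K$-morphism to $\PP^1\times\PP^1$, together with a smooth geometrically connected curve $E\in|-K_X|$.
\end{definition}

One may take for $X$ a split quadric, a split del Pezzo surface of degree at most $7$, or a smooth cubic surface containing two skew $K$-lines. The curve $E$ need not have a rational point. We write $E_m=(1-1/m)E$. If $X$ is del Pezzo, then $(X,E_m)$ is log Fano for every finite $m$. The remaining notation in our main theorem is recalled in Section~\ref{sec:darmon}.

\begin{theorem}\label{thm:main}
Let $(X,E)$ be an anticanonical pair over a number field $K$, let $m\ge3$ be odd, and let $(\sX,\sE_m)$ be any $\sO_S$-model of $(X,E_m)$. Then the closure of $(\sX,\sE_m)\Dst(\sO_S)$ in $(\sX,\sE_m)\Dst(\A_{K,S})$, for the product topology, is
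\[
(\sX,\sE_m)\Dst(\A_{K,S})^{\Br(X,E_m)}.
\]
In particular, a strict Darmon point exists if and only if this set is non-empty.
\end{theorem}

The theorem is unconditional, no place is omitted, and no Darmon point is assumed to exist. It cannot be deduced from a statement about integral points, as was done for quadrics in \cite{MNS}. Integral points on complements of anticanonical curves in del Pezzo surfaces are potentially dense \cite{HT} and often not thin \cite{COC,AL}, but no general local-global principle is known for them, and the Brauer--Manin obstruction is insufficient for log K3 surfaces \cite{HARP}.

Only finitely many Brauer classes enter the proof. They are transcendental, of the kind studied in \cite{CTW,BL}, and they come from isogenies of the Jacobian $J$ of $E$. This leads to our second result.

\begin{theorem}\label{thm:WA}
In the setting of Theorem~\ref{thm:main}, the orbifold $(\sX,\sE_m)$
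\begin{enumerate}[label=\emph{(\roman*)}]
\item satisfies Darmon weak weak approximation;
\item satisfies Darmon weak approximation if $J$ has no $K$-subgroup isomorphic to $\mu_\ell$ for a prime $\ell\mid m$.
\end{enumerate}
\end{theorem}

Proposition~\ref{prop:criterion} gives a necessary and sufficient version of (ii), and Example~\ref{ex:obstruction} shows that the obstruction does occur.

Call $m$ \emph{torsion-free for $K$} if no elliptic curve over $K$ has a $K$-point of prime order dividing $m$. Such an $m$ is odd, and it satisfies the hypothesis of (ii) for every $E$, because $J/\mu_\ell$ would have a rational point of order $\ell$. By Mazur's theorem \cite{MAZ}, $m$ is torsion-free for $\QQ$ when $\gcd(m,210)=1$. By Merel's theorem \cite{MER}, it is torsion-free for $K$ when its prime factors exceed a bound depending only on $[K:\QQ]$. This uniformity lets us pass to higher dimension.

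\begin{theorem}\label{thm:higher}
Let $X$ be a surface as in Definition~\ref{def:pair}, and let $Y$ be a product of projective spaces. Let $\Delta\subset X\times Y$ be a smooth geometrically irreducible divisor whose general fibre over $Y$ is a smooth connected anticanonical curve. If $m>1$ is torsion-free for $K$, then every $\sO_S$-model of $(X\times Y,(1-1/m)\Delta)$ satisfies Darmon weak approximation.
\end{theorem}

\begin{corollary}\label{cor:forms}
Let $n\ge2$, and let $F(\mathbf{x}_1,\dots,\mathbf{x}_n)$ be a form of multidegree $(2,\dots,2)$ with coprime integer coefficients which defines a smooth divisor in $(\PP^1_\QQ)^n$. If $\gcd(m,210)=1$, then the solutions of
\[
F(\mathbf{x}_1,\dots,\mathbf{x}_n)=z^m,\qquad \mathbf{x}_i\in\ZZ^2\text{ primitive},\quad z\in\ZZ\setminus\{0\},
\]
have dense image in $\PP^1(\mathbb{R})^n$.
\end{corollary}

\begin{remark}
We prove no density statement for even weights, for $\PP^2$, or for conic bundles without a section. Theorem~\ref{thm:WA} does not extend to even $m$. Indeed, on $\PP^1\times\PP^1$ the Darmon points of even weight lift to finitely many twists of the double cover branched along $E$, so they form a thin set, as in \cite[Prop.~6.1]{MNS}.
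\end{remark}

\subsection*{The method}

A general fibre of either projection to $\PP^1$ meets $E$ in a quadratic point $z$. For Campana points one can work on a single fibre; this is how Wei \cite[\S3]{WEI2} treats surfaces with conic bundles. For Darmon points, the obstruction on a fibre involves the class group of $L=K(z)$ modulo $m$, which one does not know how to control as the fibre varies.

We do not try to control it. Instead we allow finitely many primes at which the multiplicity is wrong, and choose them so that the point $z-\bar z\in J(L)$ has order prime to a prescribed integer modulo each of them. Kummer theory shows that only Brauer classes can prevent this. We then translate $z$ by a multiple of $z-\bar z$. This changes the fibre but not the field $L$, and it makes the fibre tangent to $E$ modulo each bad prime. The translation creates further bad primes, but these too are primes of tangency. Finally, we remove the primes of tangency one at a time, by moving alternately along the two fibrations.

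Several ingredients have precedents. Correcting finitely many places along a rational curve through a given point is used for Campana points in \cite{MNS,WEI1,WEI2}. Two fibrations are used to establish the Hilbert property in \cite{CZ,COC,AL}. We dispose of ramified classes by auxiliary places in the manner of Harari \cite{HARA}, and our use of the Chebotarev density theorem for orders of reductions follows Pink \cite{PIN}.

Section~\ref{sec:darmon} contains definitions and geometric preliminaries, and Section~\ref{sec:brauer} constructs the Brauer classes. In Section~\ref{sec:moves} we study the moves along the two fibrations. Section~\ref{sec:kummer} contains the Kummer theory. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof} and the remaining results in Section~\ref{sec:WA}.

\subsection*{Conventions}

\subsubsection*{Number theory}
The absolute Galois group of a field $F$ is $G_F$. Finite sets of places called $S$ or $S_1$ contain the archimedean places. For a finite place $v$, we write $\sO_v$, $\mathfrak m_v$, $\FF_v$ and $\ord_v$ for the valuation ring, its maximal ideal, the residue field and the normalised valuation. Conjugation in a quadratic \'etale algebra is denoted by a bar.

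\subsubsection*{Cohomology}
Cohomology is \'etale. For a function $f$ and a class $\xi\in H^1(-,\ZZ/m)$, the cyclic algebra $(f,\xi)$ has residue $\ord(f)\xi$ along a divisor where $\xi$ is unramified. Over a number field we identify $H^1(-,\ZZ/m)$ with the group of $\ZZ/m$-valued id\`ele class characters. Throughout, $m\ge3$ is odd.

\section{Darmon points}\label{sec:darmon}

In this section we recall the definitions from \cite{MNS} and describe the two fibrations of an anticanonical pair.

\subsection{Local, global and adelic points}

Let $X$ be a smooth projective $K$-variety, let $E\subset X$ be a smooth geometrically irreducible divisor, and put $U=X\setminus E$. An $\sO_S$-model of $(X,E_m)$ consists of a flat proper model $\sX$ of $X$ and the divisor $\sE_m=(1-1/m)\sE$, where $\sE$ is the closure of $E$. For $v\notin S$ and $y\in U(K_v)$, let $n_v(\sE,y)$ be the colength of the pullback to $\sO_v$ of the ideal of $\sE$.

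\begin{definition}
A point $y\in U(K_v)$ is a \emph{strict local Darmon point} if $v\in S$ or $m\mid n_v(\sE,y)$. The points of $U(K)$ and of $U(\A_K)$ which satisfy this condition at every place form the sets $(\sX,\sE_m)\Dst(\sO_S)$ and $(\sX,\sE_m)\Dst(\A_{K,S})$ respectively.
\end{definition}

Points on $E$ are the \emph{non-strict} Darmon points. \emph{Darmon weak approximation} means that the global Darmon points are dense in the adelic ones for the product topology. \emph{Darmon weak weak approximation} means that this holds after adding some finite set of places to $S$ and omitting it from the product \cite[Def.~2.23]{MNS}.

The strict local Darmon points form an open subset of $U(K_v)$. Near a point of $E(K_v)$, the function $n_v(\sE,\cdot)$ differs by a constant from the valuation of a local equation of $E$. Hence every non-strict local point is a limit of strict ones, and it suffices to approximate strict points.

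The group $\Br(X,E_m)$ consists of the classes in $\Br U$ whose residue along $E$ is killed by $m$. We shall use the following fact.

\begin{lemma}[{\cite[Lem.~3.18]{MNS}}]\label{lem:MNS}
Each class in $\Br(X,E_m)$ vanishes on all strict local Darmon points at all but finitely many places.
\end{lemma}

It follows that the Brauer--Manin set in Theorem~\ref{thm:main} is closed for the product topology. It contains the strict global points by reciprocity.

\subsection{Anticanonical pairs}

From now on, $(X,E)$ is an anticanonical pair. Fix a birational morphism $X\to X_0=\PP^1\times\PP^1$. An exceptional curve of the first kind meets $E$ transversally in one point. Hence $E$ maps isomorphically onto a smooth curve $E_0$ of bidegree $(2,2)$, and $X$ is obtained by blowing up closed points on the successive strict transforms of $E_0$. We identify $E$ with $E_0$, and we write $P\subset E$ for the finite set above which $X\to X_0$ is not an isomorphism.

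Let $\pi_1=t$ and $\pi_2=x$ be the projections of $X_0$. Each restricts to a double cover $E\to\PP^1$, with involution $\iota_i$ and ramification divisor $R_i$. We choose the coordinate $x$ so that the divisor $A=E\cap\{x=\infty\}$ is disjoint from $R_1$. Put $\iota=\iota_1$ and
\[
\delta\colon E\to J,\qquad z\mapsto[z-\iota z].
\]
Geometrically $\delta$ is multiplication by $2$. It is therefore finite \'etale, with $\delta^{-1}(0)=R_1$.

A fibre of $\pi_i$ is \emph{good} if it is disjoint from $R_i\cup P$. Let $V\subset X_0\setminus E_0$ be the open set of points at which $x\ne\infty$ and both fibres are good. We view $V$ as an open subset of $U$.

Let $C$ be a good fibre over a field $F\supset K$, and write $C\cap E=\Spec L$. Let $T_C$ be the norm one torus of $L/F$. If $s$ is a coordinate on $C$ taking the finite value $\theta\in L$ on $C\cap E$, then
\begin{equation}\label{eq:rho}
\rho(y)=\frac{s(y)-\theta}{s(y)-\bar\theta}
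\end{equation}
defines an isomorphism $C\setminus E\to T_C$. A change of $s$ multiplies $\rho$ by a constant, so the resulting action of $T_C$ on $C\setminus E$ is intrinsic. On fibres of $\pi_1$ disjoint from $A$ we always take $s=x$. If $L=F\times F$, we call $C$ \emph{split} and identify $T_C$ with $\mathbb G_m$.

\subsection{Models}

We say that $S$ is \emph{large} if the following hold.
\begin{enumerate}[label=(\alph*)]
\item No $v\notin S$ divides $2m$, and $\#\FF_v$ exceeds the constant $q(m)$ of Lemma~\ref{lem:weil}.
\item The closure $\sE_0$ of $E_0$ in $(\PP^1\times\PP^1)_{\sO_S}$ is smooth over $\sO_S$, and the closure of the reduced scheme $R_1\cup R_2\cup P\cup A$ is \'etale over $\sO_S$.
\item The model $\sX$ is obtained from $(\PP^1\times\PP^1)_{\sO_S}$ by blowing up the closures of the successive centres of $X\to X_0$.
\end{enumerate}
Any model has these properties after $S$ is enlarged.

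Suppose that $S$ is large and $v\notin S$, and put $n_v(y)=n_v(\sE_0,y)$ for $y\in V(K_v)$. We have $n_v(\sE,y)=n_v(y)$ unless $y$ reduces into $P$. In particular, $y$ is Darmon if $n_v(y)=0$.

Let $C$ be a good fibre over $K_v$ whose reduction is transversal to that of $E$. If $C$ is not split, then the two points of intersection are conjugate over $\FF_v$, so $n_v$ vanishes on $C(K_v)$. If $C$ is split, and $s$ is a coordinate on its model $\PP^1_{\sO_v}$, then
\begin{equation}\label{eq:mult}
n_v(y)=\bigl|\ord_v\rho(y)+a_v(\theta)-a_v(\bar\theta)\bigr|,\qquad a_v(\theta):=\max(0,-\ord_v\theta).
\end{equation}
To see this, write $s(y)=s_1/s_2$ with $s_1,s_2\in\sO_v$ coprime. Then $n_v(y)$ is the sum of $\ord_v(s_1-\theta s_2)+a_v(\theta)$ and the same expression for $\bar\theta$. Both are non-negative, and at most one is non-zero.

\section{Semi-integral Brauer classes}\label{sec:brauer}

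In this section we construct the classes which account for the obstruction.

Let $E'\to E$ be the pullback of $[m]\colon J\to J$ along $\delta$. This is a torsor under $J[m]$, and $E'$ is geometrically connected because $m$ is odd. Consider the finite group
\[
\Psi=\Hom_{G_K}(J[m],\ZZ/m).
\]
For $\psi\in\Psi$, let $\xi_\psi\in H^1(E,\ZZ/m)$ be the pushout of $E'$ by $\psi$. Its value at $z\in E(F)$ is the image of $\delta(z)$ under
\begin{equation}\label{eq:kummer}
J(F)\to H^1(F,J[m])\xrightarrow{\psi}H^1(F,\ZZ/m).
\end{equation}
In particular, $\iota^*\xi_\psi=-\xi_\psi$, and $\xi_\psi$ vanishes at the points of $R_1$.

\begin{definition}
Let $\Psi_0$ be the subgroup of those $\psi\in\Psi$ such that $\xi_\psi(Q)=0$ for every closed point $Q\in R_2\cup P$.
\end{definition}

\begin{proposition}\label{prop:brauer}
For each $\psi\in\Psi_0$ there are classes $\sA_\psi\in\Br(X,E_m)$ and $\sC_\psi\in\Br(\PP^1\setminus\pi_1(A))$ with the following property. Let $F\supset K$ be a field, and let $y\in V(F)$ satisfy $t(y)\notin\pi_1(A)$. Let $z\in E(L)$ be the intersection of $E$ with the $\pi_1$-fibre through $y$, where $L$ is a quadratic \'etale $F$-algebra. Then
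\begin{equation}\label{eq:eval}
\sA_\psi(y)=\cores_{L/F}\bigl(x(y)-x(z),\,\xi_\psi(z)\bigr)-\sC_\psi(t(y)).
\end{equation}
\end{proposition}

\begin{proof}
Write $\xi=\xi_\psi$. For a divisor $D=\sum n_QQ$ on $E$, put $\xi[D]=\sum n_Q\cores_{K(Q)/K}\xi(Q)$. This is the image of $[D-\iota D]\in J(K)$ under \eqref{eq:kummer}, so it depends only on the class of $D$. The Riemann--Hurwitz formula gives $R_2\sim2A$. Thus $2\xi[A]=\xi[R_2]=0$, and so $\xi[A]=0$.

Let $\theta\in K(E)$ be the restriction of $x$, and let $\sB\in\Br K(X_0)$ be the corestriction of $(x-\theta,\xi)$ along the double cover $\pi_1\times\mathrm{id}\colon E\times\PP^1\to X_0$. The function $x-\theta$ has divisor
\[
(\text{graph of }\theta)-E\times\{\infty\}-A\times\PP^1.
\]
Residues commute with corestriction \cite[\S1.4]{CTS}, so $\sB$ can ramify only along the following curves. Along $E_0$ its residue is $\xi$. Along $x=\infty$ its residue is $-\cores_{K(E)/K(t)}\xi$. This class has odd order and restricts to $-(\xi+\iota^*\xi)=0$ over $K(E)$, so it is zero. Along the fibres above $\pi_1(A)$ the residues are constant classes, and the sum of their corestrictions to $K$ is $-\xi[A]=0$.

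By Faddeev's exact sequence \cite[\S1.5]{CTS}, some $\sC_\psi\in\Br(\PP^1\setminus\pi_1(A))$ has these last residues. Then $\sA_\psi=\sB-\pi_1^*\sC_\psi$ lies in $\Br(X_0\setminus E_0)$, has residue $\xi$ along $E_0$, and satisfies \eqref{eq:eval}. By \cite[Thm.~3.7.5]{CTS}, its residue along a curve of $X$ contracted to $Q\in P$ is a multiple of the pullback of $\xi(Q)=0$. Hence $\sA_\psi\in\Br(X,E_m)$.
\end{proof}

\section{Darmon points under moves}\label{sec:moves}

In this section we show that certain rational points can be transformed into Darmon points. Assume that $S$ is large. Fix non-empty open sets $W_v\subset V(K_v)$ for $v\in S$. For $v\notin S$, let $W_v$ be the set of Darmon points in $V(K_v)$.

\begin{definition}
Two points $y,y'\in V(K_v)$ differ by a \emph{move} if they lie on a common fibre $C$ of $\pi_1$ or $\pi_2$ and $y'=\beta^my$ for some $\beta\in T_C(K_v)$. A point of $V(K_v)$ is \emph{admissible} if a finite sequence of moves takes it into $W_v$.
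\end{definition}

\subsection{From local moves to global points}

\begin{proposition}\label{prop:global}
The admissible points form an open subset of $V(K_v)$. If some $y\in V(K)$ is admissible at every place, then some point of $V(K)$ lies in $W_v$ for every $v$.
\end{proposition}

\begin{proof}
Let $d_v(y)$ be the least number of moves taking $y$ into $W_v$. The tori $T_C$ of the $\pi_i$-fibres form a smooth group scheme over $V$, and a smooth morphism is open on $K_v$-points. Therefore the points which differ by one move from a point of a given open set form an open set. By induction, $\{d_v\le r\}$ is open for each $r$.

Now let $y\in V(K)$ be admissible everywhere. We have $n_v(y)=0$ for almost all $v$, so $\sum_vd_v(y)$ is finite. We argue by induction on this sum. Suppose that $d_{v_0}(y)>0$, and let $\beta_0^my$ be the first step of a shortest sequence at $v_0$. This step takes place on one of the two fibres $C$ through $y$, and $C$ is defined over $K$.

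Let $S'\supset S$ be a finite set outside which $n_v(y)=0$ and the reduction of $C$ is transversal to $E$ and avoids $P$. Note that $v_0\in S'$. The torus $T_C$ is $K$-rational, so we may choose $\beta\in T_C(K)$ close to $\beta_0$ at $v_0$ and close to $1$ at the other places of $S'$. Put $y'=\beta^my$. By openness, $y'\in V(K)$, and $d_v(y')\le d_v(y)$ for $v\in S'$, with strict inequality at $v_0$. For $v\notin S'$, the point $y'$ does not reduce into $P$, and $m\mid n_v(y')$ by \eqref{eq:mult} and the remark preceding it. Thus $d_v(y')=0$ at these places, and the sum has decreased.
\end{proof}

\subsection{Fibres with tangent reduction}

On a norm one torus of a quadratic algebra, let $h(\rho)=(\rho+2+\rho^{-1})/4$. This function is defined over the ground field.

\begin{lemma}\label{lem:weil}
There is a constant $q(m)$ with the following property. Let $\FF$ be a finite field of characteristic prime to $2m$ with $\#\FF>q(m)$, let $T$ be a one-dimensional torus over $\FF$, and let $\rho\in T(\FF)$. Then $h(\rho\beta^m)\in\FF^{\times m}\setminus\{1\}$ for some $\beta\in T(\FF)$.
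\end{lemma}

\begin{proof}
The function $\beta\mapsto h(\rho\beta^m)$ has degree $2m$, and its zeros have order exactly $2$. Since $m$ is odd, the curve $\gamma^m=h(\rho\beta^m)$ is geometrically integral. Its genus, and the number of its points at which $\gamma^m\in\{0,1,\infty\}$, are bounded in terms of $m$. The lemma follows from Weil's bound.
\end{proof}

\begin{proposition}\label{prop:tangent}
Let $v\notin S$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item Every point of $V(K_v)$ sufficiently close to a point of $R_1(K_v)\cup R_2(K_v)$ is admissible.
\item Let $y\in V(K_v)$ lie on a fibre $C$ of $\pi_1$ whose reduction is tangent to that of $E$. If $C\cap E$ is split by an unramified extension of $K_v$ and $\rho(y)$ is a unit, then $y$ is admissible.
\end{enumerate}
\end{proposition}

\begin{proof}
By symmetry, in (i) it is enough to consider a point $R\in R_1(K_v)$. In (ii), the point of tangency is rational over $\FF_v$ and lifts to a point $R\in R_1(K_v)$. We have $x(R)\in\sO_v$. After translating $x$, which does not change $\rho$, and applying an element of $\mathrm{PGL}_2(\sO_v)$ to $t$, we may assume that $R=(0,0)$. In the residue disc of $R$, the curve $E$ is a graph
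\[
t=\phi(x),\qquad \phi=cx^2+\cdots\in\sO_v[[x]],\quad c\in\sO_v^\times.
\]
A fibre of $\pi_1$ with $0\ne t\in\mathfrak m_v$ meets $E$ at $x=\theta,\bar\theta$, where $c\theta^2/t\equiv1$ and $\bar\theta/\theta\equiv-1$. Here and below, congruences are modulo the maximal ideal of an algebraic closure of $K_v$. We make two observations about points of $V(K_v)$ in the disc.

\smallskip
\emph{(A) If $|x|^2\ne|t|$, then $(t,x)$ is admissible.} Indeed, \eqref{eq:rho} gives $\rho\equiv\pm1$. The elements of the torus congruent to $1$ form a pro-$p$ group with $p\nmid m$, and $-1=(-1)^m$. So one move takes our point arbitrarily close to $(t,\infty)$, where $n_v=0$.

\smallskip
\emph{(B) If $(t'-\phi(x))/(t-\phi(x))\in K_v^{\times m}$, then $(t,x)$ and $(t',x)$ differ by a move.} Indeed, their $\pi_2$-fibre meets $E$ at $t=\phi(x)$ and at one point outside the disc. The ratio of their coordinates \eqref{eq:rho} on this fibre is therefore the given quotient times a principal unit.

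\smallskip
To prove (i), suppose that $t\in\mathfrak m_v$ and $\ord_vx\ge m$. Choose $f\in(t-\phi(x))K_v^{\times m}$ with $1\le\ord_vf\le m$, and put $t'=\phi(x)+f$. All but finitely many choices give $(t',x)\in V(K_v)$. As $\ord_vt'\le m<2\ord_vx$, we conclude by (B) and (A).

To prove (ii), note that $T_C$ extends to a torus over $\sO_v$, of which $\rho(y)$ is an integral point. By Lemma~\ref{lem:weil} and Hensel's lemma, after one move we may assume that $h(\rho)$ reduces to an $m$th power different from $0$ and $1$, where $\rho=\rho(y)$. Then $\rho\not\equiv\pm1$. Writing $y=(t,x)$, we find
\[
\frac{x}{\theta}=\frac{1-\rho\bar\theta/\theta}{1-\rho}\equiv\frac{1+\rho}{1-\rho}.
\]
Thus $y$ lies in the disc, $x\neq0$, and
\[
\frac{\phi(x)}{\phi(x)-t}\equiv\frac{(1+\rho)^2}{(1+\rho)^2-(1-\rho)^2}=h(\rho).
\]
The left side is therefore an $m$th power in $K_v^\times$. By (B), we can move $y$ to $(t',x)$ for any sufficiently small $t'\ne0$. That point is admissible by (A).
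\end{proof}

\begin{corollary}\label{cor:flexible}
Let $v\notin S$, and let $Q$ be a $K_v$-point of $R_1\cup R_2\cup P$. If $z\in E(K_v)$ is sufficiently close to $Q$, then every point of $V(K_v)$ on the $\pi_1$-fibre through $z$ is admissible.
\end{corollary}

\begin{proof}
We may assume that the fibre is good. It is split, so one move takes any of its points in $V(K_v)$ arbitrarily close to $z$. If $Q\in R_1\cup R_2$, we conclude by Proposition~\ref{prop:tangent}(i).

Otherwise $Q\in P\setminus R_1$, and the fibre has transversal reduction. Near its reduction, the section $Q$ is cut out by a local equation $f$ of $\sE_0$ and an integral coordinate $s$ on the $t$-line. Take $z$ so close to $Q$ that $\ord_vs(z)\ge m$. By \eqref{eq:mult}, one move leads to a point $y$ which reduces to $Q$ and satisfies $1\le\ord_vf(y)\le m$. On the blowup of the ideal $(f,s)$, the point $y$ is integral in the chart with coordinates $f$ and $s/f$. This chart does not meet the strict transform of $\sE_0$. Hence $n_v(\sE,y)=0$.
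\end{proof}

\section{Division points}\label{sec:kummer}

In this section we determine which characters vanish at all the primes that we shall allow to be bad. We use two classical results on an elliptic curve $J$ over a number field $L$.
\begin{enumerate}[label=(K\arabic*)]
\item The group $\Gal(L(J_{\mathrm{tors}})/L)$ is open in $\mathrm{GL}_2(\widehat\ZZ)$ if $J$ has no complex multiplication, and has an open abelian subgroup otherwise \cite{SER}.
\item If $\delta_0\in J(L)$ has infinite order, then the action on the division points of $\delta_0$ maps $G_{L(J_{\mathrm{tors}})}$ onto an open subgroup of $\prod_\ell T_\ell J$. This goes back to Bashmakov and Ribet \cite{RIB}; see \cite[Thm.~1]{BER}.
\end{enumerate}
For a quadratic extension $L/K$, call $\chi\in H^1(L,\ZZ/m)$ \emph{anti-invariant} if its conjugate is $-\chi$.

\begin{proposition}\label{prop:kummer}
There is a finite extension $K_2/K$ with the following property. Let $t_0\in K$ be such that the fibre of $E'\to E\xrightarrow{\pi_1}\PP^1$ at $t_0$ is integral over $K_2$. Let $z_0\in E(L)$ be the quadratic point above $t_0$, and assume that $\delta_0=\delta(z_0)$ has infinite order. Let $\Lambda$ be any finite set of primes containing those dividing $m$.

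Suppose that $\chi\in H^1(L,\ZZ/m)$ is anti-invariant, and is locally trivial at all but finitely many of the primes of $L$ which are split over $K$ and modulo which $\delta_0$ has order prime to $\Lambda$. Then $\chi=\xi_\psi(z_0)$ for some $\psi\in\Psi$.
\end{proposition}

\begin{proof}
We first define $K_2$. Put $F=K(J_{\mathrm{tors}})$. By (K1), there is a finite Galois extension $K_1/K$ with $K(J[m])\subset K_1\subset F$ such that $G=\Gal(F/K_1)$ is abelian or open in $\mathrm{GL}_2(\widehat\ZZ)$. A continuous surjection $r$ from $G$ onto a dihedral group of order $2\ell$, with $\ell\mid m$ prime, determines a quadratic extension of $K_1$.

Only finitely many quadratic extensions arise in this way. This is clear if $G$ is abelian. Otherwise $G^1=G\cap\mathrm{SL}_2(\widehat\ZZ)$ is topologically finitely generated, so there are finitely many possibilities for $r|_{G^1}$. Since $G^1$ contains the commutators, $r(G^1)$ contains the rotation subgroup. Thus $r|_{G^1}$ determines the conjugation action of $G$ on that subgroup, and hence the quadratic extension. Let $K_2$ be the compositum of $K_1$ and these quadratic extensions.

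Put $L_1=LK_1$. The hypothesis on $t_0$ implies that $L\not\subset K_2$, and that the Kummer homomorphism $\kappa\colon G_{L_1}\to J[m]$ of $\delta_0$ is surjective. Let $M/L_1$ be the abelian extension cut out by $\kappa$ and $\chi$. Since $\bar\delta_0=-\delta_0$, conjugation by an element of $G_{K_1}\setminus G_{L_1}$ negates both $\kappa$ and $\chi$. So $M/K_1$ is Galois, and such an element acts on $\Gal(M/L_1)$ by $-1$. We claim that
\begin{equation}\label{eq:disjoint}
M\cap LF=L_1.
\end{equation}
If not, $LF$ contains a dihedral extension of $K_1$ of degree $2\ell$ with quadratic subfield $L_1$. If $L\subset F$, this contradicts $L\not\subset K_2$. If $L\not\subset F$, then $\Gal(LF/F)$ maps to a non-trivial central subgroup of the dihedral group, which is impossible. This proves \eqref{eq:disjoint}.

Let $\mathbf T=\prod_{\ell\in\Lambda}T_\ell J$. Let $\mathbf W$ be the inverse limit of the sets $[n]^{-1}\delta_0$, where $n$ runs over the products of primes in $\Lambda$. It is a torsor under $\mathbf T$, on which $G_L$ acts by affine maps. The group $N=G_{LF}$ acts through a group of translations $\sK\subset\mathbf T$, which is open by (K2). Fix $\mathbf w\in\mathbf W$, write $\sigma\mathbf w=\mathbf w+c(\sigma)$, and let $H\subset G_L$ be the stabiliser of $\mathbf w$.

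We show next that $\chi$ vanishes on $H$. Let $\Sigma$ be the set of $\sigma\in G_L$ which have a fixed point in $\mathbf W$ and do not have the eigenvalue $1$ on any $T_\ell J$ with $\ell\in\Lambda$. The first condition says that $c(\sigma)\in(\sigma-1)\mathbf T$. The second is an open condition, under which $(\sigma-1)\mathbf T$ is open and locally constant in $\sigma$. So $\Sigma$ is open, and it is stable under conjugation. If the Frobenius at a prime of good reduction not above $\Lambda$ lies in $\Sigma$, then the reduction of $\delta_0$ is divisible by every $n$ as above, so it has order prime to $\Lambda$. The primes of $L$ split over $K$ have density one, so the Chebotarev density theorem gives $\chi|_\Sigma=0$.

An element $\sigma$ with $c(\sigma)\in\sK$ lies in $NH$. Hence the image of $H$ in $\mathrm{Aut}\,\mathbf T$ is open in the image of $G_L$. Frobenius elements are dense in the latter, and they do not have the eigenvalue $1$. As the map from $H$ onto its image is open, $\Sigma\cap H$ is dense in $H$. Therefore $\chi|_H=0$.

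In particular, $\chi|_N$ factors through $\sK/m\sK$. By \eqref{eq:disjoint}, $N$ surjects onto $\Gal(M/L_1)$, so $\kappa(N)=J[m]$. Nakayama's lemma shows that $\sK\supset T_\ell J$ for $\ell\mid m$, whence $\sK/m\sK=J[m]$. Thus $\chi=\psi\circ\kappa$ on $N$ for some homomorphism $\psi\colon J[m]\to\ZZ/m$. By \eqref{eq:disjoint} again, this identity holds on $G_{L_1}$.

For $\sigma\in G_L$ and $\tau\in G_{L_1}$ we have $\kappa(\sigma\tau\sigma^{-1})=\sigma\kappa(\tau)$ and $\chi(\sigma\tau\sigma^{-1})=\chi(\tau)$. So $\psi$ is $G_L$-invariant. Since $L\cap K_1=K$, it is $G_K$-invariant, that is, $\psi\in\Psi$. Finally, $\chi-\xi_\psi(z_0)$ factors through $\Gal(L_1/L)=\Gal(K_1/K)$, so it is invariant under conjugation. It is also anti-invariant and of odd order, and so it is zero.
\end{proof}

\section{Darmon points on anticanonical pairs}\label{sec:proof}

In this section we prove Theorem~\ref{thm:main}. By Lemma~\ref{lem:MNS}, it follows from the next statement.

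\begin{theorem}\label{thm:precise}
Every strict adelic Darmon point orthogonal to the finitely many classes $\sA_\psi$, $\psi\in\Psi_0$, is a limit of strict global Darmon points for the product topology.
\end{theorem}

\begin{proof}
The local Darmon conditions are open, so we may enlarge $S$ and treat the conditions at the new places as approximation conditions. We may therefore assume that $S$ is large, that we approximate only at $S$, and that the classes $\sA_\psi$ vanish on strict local Darmon points outside $S$. Since $V(K_v)$ is dense in $U(K_v)$, we are reduced to the following situation. For $v\in S$ we are given a non-empty open set $W_v\subset V(K_v)$ on which each $\sA_\psi$ is constant, and
\begin{equation}\label{eq:BM}
\sum_{v\in S}\inv_v\sA_\psi(W_v)=0\qquad(\psi\in\Psi_0).
\end{equation}
By Proposition~\ref{prop:global}, it suffices to find a point of $V(K)$ which is admissible everywhere.

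\medskip
\emph{Step 1: the choice of a fibre.}
For each $\psi\in\Psi\setminus\Psi_0$, there is a closed point $Q\in R_2\cup P$ with $\xi_\psi(Q)\ne0$. Applying the Chebotarev density theorem over $K(Q)$, we obtain a place $v_\psi\notin S$ and a $K_{v_\psi}$-point $Q_\psi$ of $Q$ with $\xi_\psi(Q_\psi)\ne0$. We take these places to be distinct, and we denote their set by $S_0$. As $\xi_\psi$ vanishes on $R_1$, the map $\pi_1|_E$ is \'etale at $Q_\psi$.

By Hilbert's irreducibility theorem with weak approximation \cite{EKE}, we may choose $t_0\in K$ such that:
\begin{itemize}
\item $t_0\in\pi_1(W_v)$ for $v\in S$;
\item $t_0$ is very close to $\pi_1(Q_\psi)$ at each place $v_\psi$;
\item the fibre of $E'$ at $t_0$ is integral over the field $K_2$ of Proposition~\ref{prop:kummer}.
\end{itemize}
Let $C_0=\pi_1^{-1}(t_0)$, let $z_0\in E(L)$ be the quadratic point on $C_0$, and put $\delta_0=\delta(z_0)$. Let $T$ be the norm one torus of $L/K$. By Northcott's theorem, $J$ has finitely many torsion points of degree at most $2$ over $K$. After excluding finitely many values of $t_0$, we may thus assume that $\delta_0$ has infinite order, and that $C_0$ is good and disjoint from $A$.

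Over $K_{v_\psi}$, the fibre $C_0$ meets $E$ at a point close to $Q_\psi$. This has two consequences. First, $\xi_\psi(z_0)$ is non-trivial at a place of $L$ above $v_\psi$. Second, by Corollary~\ref{cor:flexible}, every point of $(C_0\cap V)(K_v)$ is admissible for $v\in S_0$.

For each place $v$, choose $p_v\in(C_0\cap V)(K_v)$, with $p_v\in W_v$ if $v\in S$, and with $n_v(p_v)=0$ and $x(p_v)\in\sO_v$ otherwise. Then $\alpha=(x(p_v)-x(z_0))_v$ is an id\`ele of $L$, and $\rho(p_v)=\alpha_v/\bar\alpha_v$. Equations \eqref{eq:eval} and \eqref{eq:BM}, with the reciprocity law for $\sC_\psi(t_0)$, show that
\begin{equation}\label{eq:orth}
\text{the character }\xi_\psi(z_0)\text{ vanishes on }\alpha\text{ for every }\psi\in\Psi_0.
\end{equation}

\medskip
\emph{Step 2: auxiliary data.}
Define $\mu\colon J_L\to E_L$ by $\mu(e)=z_0+me$. Then $\mu^*A=[m]^*A'$, where $A'$ is a divisor of degree $2$ on $J_L$. The theorem of the cube gives
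\[
\mu^*A\sim m\Bigl(\tfrac{m+1}{2}A'+\tfrac{m-1}{2}[-1]^*A'\Bigr).
\]
The divisor in brackets is very ample. Put $\Xi=R_1\cup P\cup\iota P$, and choose an effective divisor $Z$ in its class, defined over $L$ and disjoint from $\{0\}\cup\mu^{-1}(\Xi)$. Let $g\in L(J)$ be the function with
\[
\operatorname{div}g=mZ-\mu^*A,\qquad g(0)=1.
\]

Choose a finite set of places $S_1\supset S\cup S_0$ with the following properties. It contains the places ramified in $L$ and a finite place split in $L$. The ring $\sO_{L,S_1}$ is principal, and $\alpha$ is a unit outside $S_1$. On the smooth proper model of $J$ over $\sO_{L,S_1}$, the divisor of $g$ has no vertical component, and the closures of $Z$ and $\mu^{-1}(\Xi)$ are disjoint.

Put $L_v=L\otimes_KK_v$, and let $\Gamma$ be the closure of $\ZZ\delta_0$ in $\prod_{v\in S_1}J(L_v)$. The identity component of $\Gamma$ is a real torus, and the quotient by it is a profinite group whose order has finitely many prime factors. Hence there is a finite set of primes $\Lambda$, containing those dividing $2m$, such that
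\begin{equation}\label{eq:dense}
n\ZZ\delta_0\text{ is dense in }\Gamma\text{ for every }n\text{ prime to }\Lambda.
\end{equation}
Let $\sP$ be the set of places $v\notin S_1$ which split in $L$, have residue characteristic outside $\Lambda$, and are such that $\delta_0$ has order prime to $\Lambda$ modulo the primes above $v$. The last condition is the same at both primes, since $\bar\delta_0=-\delta_0$.

\medskip
\emph{Step 3: class field theory.}
Let $I\subset\A_L^\times$ be the open subgroup generated by
\[
L^\times,\qquad \A_K^\times,\qquad \prod_{v\in S_1}L_v^{\times m}\times\prod_{v\notin S_1}\sO_{L_v}^\times,\qquad L_v^\times\quad(v\in S_0\cup\sP).
\]
The quotient $\A_L^\times/I$ is finite, and it is killed by $m$ because $\sO_{L,S_1}$ is principal. Let $\chi$ be a character of this quotient. It is anti-invariant, being trivial on $\A_K^\times$, and it is locally trivial above $\sP$. Proposition~\ref{prop:kummer} gives $\chi=\xi_\psi(z_0)$ for some $\psi\in\Psi$. Since $\chi$ is locally trivial above $S_0$, we must have $\psi\in\Psi_0$. Then $\chi(\alpha)=0$ by \eqref{eq:orth}.

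It follows that $\alpha\in I$. Let $u\in L^\times$ be the first factor in a corresponding decomposition of $\alpha$. Then $\rho_0=u/\bar u\in T(K)$ satisfies
\[
\rho_0\in\rho(p_v)T(K_v)^m\quad(v\in S_1\setminus S_0),
\]
and $\rho_0$ is a unit outside $S_1\cup\sP_0$ for some finite subset $\sP_0\subset\sP$. Let $y_0\in C_0(K)$ be the point with $\rho(y_0)=\rho_0$. The group of $S_1$-units in $T(K)$ is infinite, since $S_1$ contains a split finite place. After multiplying $\rho_0$ by the $m$th power of such a unit, we may assume that $y_0\in V(K)$. Then $y_0$ is admissible at every place of $S_1$: at $S_0$ by Step 1, and elsewhere because it differs from $p_v$ by a move.

\medskip
\emph{Step 4: translation.}
For $k\in\ZZ$, put $z_k=\mu(k\delta_0)\in E(L)$. From $\bar z_0=\iota z_0$ and $\bar\delta_0=-\delta_0$ we obtain
\[
\bar z_k=\iota z_k,\qquad \delta(z_k)=(1+2mk)\delta_0\ne0.
\]
Thus the $\pi_1$-fibre $C_k$ through $z_k$ is defined over $K$, and its torus is again $T$. Suppose that $k\delta_0$ is close to $0$ in $\Gamma$. Then $\theta_k=x(z_k)$ is finite and $g_k=g(k\delta_0)$ lies in $L^\times$. Define $y_k\in C_k(K)$ by
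\[
\rho(y_k)=\rho_0\,g_k/\bar g_k.
\]
As $k\delta_0$ tends to $0$ in $\Gamma$, the point $y_k$ tends to $y_0$ at every place of $S_1$. By the openness in Proposition~\ref{prop:global}, there is a neighbourhood $\Gamma_0$ of $0$ in $\Gamma$ such that $y_k$ lies in $V(K)$ and is admissible at $S_1$ whenever $k\delta_0\in\Gamma_0$.

For $v\in\sP_0$, embed $L$ in $K_v$. The closure of $\ZZ\delta_0$ in $J(K_v)$ is a profinite group of order prime to $\Lambda$. So there is an integer $n$ prime to $\Lambda$ such that all multiples of $n\delta_0$ are as close to $0$ as we wish, at each place of $\sP_0$. Since $E(K_v)$ is compact and $\delta^{-1}(0)=R_1$, we may choose $n$ so that the following holds: whenever $n\mid1+2mk$, the point $z_k$ is close enough to $R_1(K_v)$ for Corollary~\ref{cor:flexible} to apply, for every $v\in\sP_0$.

The congruence $1+2mk\equiv0\pmod n$ is soluble because $\gcd(n,2m)=1$. By \eqref{eq:dense}, it has a solution with $k\delta_0\in\Gamma_0$. Fix such a $k$. Then $y_k$ is admissible at every place of $S_1\cup\sP_0$.

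\medskip
\emph{Step 5: the remaining places.}
Let $v\notin S_1\cup\sP_0$. Then $v$ is unramified in $L$, and $\rho_0$ is a unit at $v$. For $w\mid v$, let $i_w$ be the intersection multiplicity at $w$ of the section $k\delta_0$ with the closure of $Z$. As $A$ is the polar divisor of $x$ on $E$, we have
\begin{equation}\label{eq:g}
\ord_wg_k=m\,i_w-a_w(\theta_k).
\end{equation}
Moreover, $i_w=0$ if $z_k$ reduces into $\Xi$ at $w$.

Suppose that the reduction of $C_k$ is tangent to that of $E$. At each $w\mid v$, the point $z_k$ then reduces into $R_1$, and so not into $A$. By \eqref{eq:g}, $\rho(y_k)$ is a unit. Hence $y_k$ is admissible by Proposition~\ref{prop:tangent}(ii).

Suppose instead that the reduction is transversal. If $v$ is inert, then $n_v(y_k)=0$. If $v$ splits into $w$ and $\bar w$, then \eqref{eq:mult} and \eqref{eq:g} give
\[
n_v(y_k)=m\,|i_w-i_{\bar w}|.
\]
If this is non-zero, then at one of $w,\bar w$ the point $z_k$ does not reduce into $P\cup\iota P$. In that case the reduction of $C_k$ avoids $P$, so $n_v(\sE,y_k)=n_v(y_k)$. In every case $y_k$ is a Darmon point at $v$.

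Thus $y_k$ is admissible at all places, as required.
\end{proof}

\section{Darmon weak approximation}\label{sec:WA}

In this section we deduce the remaining results of the introduction.

\begin{proposition}\label{prop:criterion}
Darmon weak approximation holds for every $S$ and every $\sO_S$-model of $(X,E_m)$ if and only if $\Psi_0=0$.
\end{proposition}

\begin{proof}
We may take $\sA_0=0$, so sufficiency follows from Theorem~\ref{thm:precise}. Conversely, let $0\ne\psi\in\Psi_0$. Since $E'$ is geometrically connected, Hilbert's irreducibility theorem gives a closed point of $E$ at which $\xi_\psi$ is non-zero, lying on a good $\pi_1$-fibre disjoint from $A$. The Chebotarev density theorem then gives a place $v$ and a point $z\in E(K_v)$ above it with $\xi_\psi(z)\ne0$. On the fibre through $z$, formula \eqref{eq:eval} shows that $\sA_\psi(y)$ differs by a constant from $(\rho(y),\xi_\psi(z))$. So $\sA_\psi$ is not constant on $U(K_v)$. If $S$ is large and contains $v$, the Brauer--Manin set is a proper closed subset of the non-empty strict adelic space, and weak approximation fails.
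\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:WA}]
For (i), take $y\in U(K)$. Choose $S_1\supset S$ such that, outside $S_1$, the point $y$ is integral and the classes $\sA_\psi$ vanish on strict local Darmon points. Any strict adelic Darmon point away from $S_1$, completed by $y$ at the places of $S_1$, is orthogonal to these classes. Now apply Theorem~\ref{thm:precise} over $\sO_{S_1}$.

For (ii), the Weil pairing identifies $\Psi$ with $\Hom_{G_K}(\mu_m,J[m])$. The image of a non-zero element of this group contains $\mu_\ell$ for some prime $\ell\mid m$. Thus $\Psi=0$, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Write the equation of $\Delta$ as $\sum_js_jf_j=0$, where the $s_j$ form a basis of $H^0(X,-K_X)$ and the $f_j$ are multihomogeneous forms on $Y$. The common zero locus $B$ of the $f_j$ has codimension at least $2$, because $\Delta$ is irreducible and dominates $Y$.

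As before, we may enlarge $S$. We assume that the model is a product of smooth models, that the $s_j$ remain independent modulo each $v\notin S$, and that $Y$ has an $\FF_v$-point at which some $f_j$ is non-zero. Suppose that $b\in Y(K_v)$ reduces to such a point; we say that $b$ \emph{avoids $B$ at $v$}. Then the reduction of $\Delta_b$ is a curve of bounded degree, so it has $O(\#\FF_v)$ rational points, whereas the reduction of $X$ has at least $(\#\FF_v)^2$. After enlarging $S$ once more, the fibre $X\times\{b\}$ always has a $K_v$-point with intersection multiplicity zero.

It now suffices to find $b\in Y(K)$ which approximates given general points at $S$ and avoids $B$ at every $v\notin S$. Indeed, $(X,\Delta_b)$ is then an anticanonical pair, the closure of $\Delta_b$ is the restriction of the closure of $\Delta$, and Theorem~\ref{thm:WA}(ii) applies to it.

Choose $b_0\in(Y\setminus B)(K)$ satisfying the conditions at $S$. It avoids $B$ outside $S$ and a further finite set $S'$. Choose a general $b_1\in Y(K)$ avoiding $B$ at $S'$, with general vector representatives in each factor, and consider the curve $\PP^1\to Y$ given in each factor by $s\mapsto b_0+sb_1$. For fixed $s\ne0$, this point depends smoothly and dominantly on the representatives of $b_1$. As $B$ has codimension at least $2$, a general such curve is disjoint from $B$. It therefore meets $B$ modulo only finitely many $v\notin S$. At each of these places, $b_0$ or $b_1$ avoids $B$. Weak approximation on $\PP^1$ provides the required $b$.
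\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:forms}]
We may assume that $m>1$. A non-zero binary quadratic form over $\FF_p$ cannot vanish at all the points of $\PP^1(\FF_p)$. By induction on $n$, the form $F$ is non-zero at some point of $\PP^1(\FF_p)^n$, so local Darmon points exist at every prime. The divisor $F=0$ is geometrically irreducible, being smooth and ample, and its general fibre over $(\PP^1)^{n-2}$ is a smooth curve of bidegree $(2,2)$. By Theorem~\ref{thm:higher} with $S=\{\infty\}$, the strict Darmon points are dense in $\PP^1(\mathbb R)^n$. At such a point $|F|$ is a non-zero $m$th power. Since $m$ is odd, so is $F$.
\end{proof}

We end with an example in which the obstruction is non-trivial.

\begin{example}\label{ex:obstruction}
Let $m=3$, and let $E=J$ be the elliptic curve $\eta^2=\zeta^3-27$ over $\QQ$, with origin $O$ and the point $\tau=(3,0)$ of order $2$. The linear systems $|2O|$ and $|O+\tau|$ embed $E$ in $X=\PP^1\times\PP^1$ as a smooth curve of bidegree $(2,2)$. The points $(0,\pm\sqrt{-27})$ generate a subgroup isomorphic to $\mu_3$, so $\Psi\ne0$. Here $P=\emptyset$ and $\delta(z)=2z$. On $R_2$ we have $\delta=\tau=3\tau$, so every $\xi_\psi$ vanishes there. Hence $\Psi_0=\Psi\neq0$. By Proposition~\ref{prop:criterion}, Darmon weak approximation fails for a suitable $S$. By Theorem~\ref{thm:precise}, the classes $\sA_\psi$ account for the failure completely.
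\end{example}

\begin{thebibliography}{99}

\bibitem{AL} J. Alessandr\`i, D. Loughran, \emph{Fermat near misses and the integral Hilbert Property.} Preprint, \texttt{arXiv:2511.17456}.

\bibitem{BER} D. Bertrand, \emph{Galois representations and transcendental numbers.} New advances in transcendence theory (Durham, 1986), 37--55, Cambridge Univ. Press, 1988.

\bibitem{BP} M. Bhargava, B. Poonen, \emph{The local-global principle for integral points on stacky curves.} \texttt{arXiv:2006.00167}.

\bibitem{BL} M. Bright, J. Lyczak, \emph{A uniform bound on the Brauer groups of certain log K3 surfaces.} \texttt{arXiv:1705.04529}.

\bibitem{COC} S. Coccia, \emph{A Hilbert irreducibility theorem for integral points of del Pezzo surfaces.} \texttt{arXiv:2303.00099}.

\bibitem{CTS} J.-L. Colliot-Th\'el\`ene, A. N. Skorobogatov, \emph{The Brauer--Grothendieck group.} Springer, Cham, 2021.

\bibitem{CTW} J.-L. Colliot-Th\'el\`ene, O. Wittenberg, \emph{Groupe de Brauer et points entiers de deux familles de surfaces cubiques affines.} Amer. J. Math. 134 (2012), 1303--1327.

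\bibitem{CZ} P. Corvaja, U. Zannier, \emph{On the Hilbert property and the fundamental group of algebraic varieties.} Math. Z. 286 (2017), 579--602.

\bibitem{DG} H. Darmon, A. Granville, \emph{On the equations $z^m=F(x,y)$ and $Ax^p+By^q=Cz^r$.} Bull. London Math. Soc. 27 (1995), 513--543.

\bibitem{DKK} J. Duque-Rosero, C. Keyes, A. Kobin, M. Roy, S. Sankar, Y. Wang, \emph{The integral Hasse principle for stacky curves associated to a family of generalized Fermat equations.} Preprint, \texttt{arXiv:2509.13248}.

\bibitem{EKE} T. Ekedahl, \emph{An effective version of Hilbert's irreducibility theorem.} S\'eminaire de Th\'eorie des Nombres, Paris 1988--1989, 241--249, Progr. Math. 91, Birkh\"auser, 1990.

\bibitem{HARA} D. Harari, \emph{M\'ethode des fibrations et obstruction de Manin.} Duke Math. J. 75 (1994), 221--260.

\bibitem{HARP} Y. Harpaz, \emph{Geometry and arithmetic of certain log K3 surfaces.} \texttt{arXiv:1511.01285}.

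\bibitem{HT} B. Hassett, Y. Tschinkel, \emph{Density of integral points on algebraic varieties.} Rational points on algebraic varieties, 169--197, Progr. Math. 199, Birkh\"auser, 2001.

\bibitem{MAZ} B. Mazur, \emph{Modular curves and the Eisenstein ideal.} Publ. Math. IH\'ES 47 (1977), 33--186.

\bibitem{MER} L. Merel, \emph{Bornes pour la torsion des courbes elliptiques sur les corps de nombres.} Invent. Math. 124 (1996), 437--449.

\bibitem{MNS} V. Mitankin, M. Nakahara, S. Streeter, \emph{Semi-integral Brauer--Manin obstruction and quadric orbifold pairs.} Trans. Amer. Math. Soc. 377 (2024), \texttt{arXiv:2209.15582}.

\bibitem{MU} V. Mitankin, J. Uhlemann, \emph{Local-global principles for semi-integral points on Markoff orbifold pairs.} \texttt{arXiv:2411.02629}.

\bibitem{MOE} B. Moerman, \emph{Generalized Campana points and adelic approximation on toric varieties.} Preprint, \texttt{arXiv:2407.03048}.

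\bibitem{NS} M. Nakahara, S. Streeter, \emph{Weak approximation and the Hilbert property for Campana points.} Michigan Math. J. 74 (2024), \texttt{arXiv:2010.12555}.

\bibitem{PIN} R. Pink, \emph{On the order of the reduction of a point on an abelian variety.} Math. Ann. 330 (2004), 275--291.

\bibitem{RIB} K. Ribet, \emph{Kummer theory on extensions of abelian varieties by tori.} Duke Math. J. 46 (1979), 745--761.

\bibitem{SAN} T. Santens, \emph{The Brauer--Manin obstruction for stacky curves.} \texttt{arXiv:2210.17184}.

\bibitem{SER} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques.} Invent. Math. 15 (1972), 259--331.

\bibitem{WEI1} D. Wei, \emph{Weak approximation for Campana points on projective spaces.} Preprint, \texttt{arXiv:2610.05032}.

\bibitem{WEI2} D. Wei, \emph{Campana strong approximation on generalized Markoff surfaces.} Preprint, \texttt{arXiv:2610.13528}.

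\end{thebibliography}
\end{document}
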